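# A sharp threshold for global oscillation suppression in networks of counter-rotating nonlinear oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study anti-PT-symmetric networks of counter-rotating Stuart-Landau oscillators of arbitrary size, topology, and frequencies. We prove that every solution converges to a steady state if the algebraic connectivity $\kappa$ exceeds 2, and that no smaller constant suffices. The limit is either amplitude death or a point on one of finitely many circles of oscillation death. For isochronous oscillators with all-to-all coupling, or on any such network with $\kappa\ge5$, the sign of one determinant decides the outcome and the oscillation death is unique up to its neutral phase. A four-oscillator example shows that the two kinds of death can otherwise coexist. We also obtain an optimal, network-independent bound on the excess diffusion of the neutral phase under weak noise.

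## I. Introduction

A symmetry of coupled oscillators guarantees that symmetric solutions exist, but it does not guarantee that they are observed. This distinction matters for oscillation suppression, which takes the form of amplitude death (AD) at the origin or oscillation death (OD) at an inhomogeneous steady state [1]. A stable steady state may share the phase space with periodic or chaotic attractors.

Ryu, Son, and Hwang [2] found that two counter-rotating Stuart-Landau oscillators exhibit OD with a neutrally stable phase, and traced it to anti-parity-time (anti-PT) symmetry. Their analysis takes the two amplitudes to be equal. The isochronous pair had been classified by Aronson, Ermentrout, and Kopell [3]. More recently, Millán et al. [4] extended the classification to unequal gains, and Uemura et al. [5] related the exceptional point (EP) of an anti-PT-symmetric pair of cavities to its nonlinear bifurcations.

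Less is known for networks. For all-to-all coupling, the linear stability of AD was determined in Refs. [6,7]. Locked, quasiperiodic, and chaotic states were mapped in Ref. [8], and counter-rotating populations were studied in Ref. [9]. The published convergence theorems known to us assume equal frequencies [4,10,11], or a coupling that is sufficiently large for the given frequencies [12]. They do not settle the global dynamics near the boundary between AD and OD, where the frequency spread and the coupling compete.

Here we show that anti-PT symmetry forces every solution to stop once the algebraic connectivity exceeds a sharp constant, independent of the frequencies and of the number of oscillators. The mechanism is that a solution and its PT image always have equal norms, which makes them align exponentially fast. On the resulting symmetric subspace the flow contracts areas. That area contraction excludes recurrence is an idea of Smith [13] and of Li and Muldowney [14], which we adapt to the neutral phase.

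Section II introduces the networks and proves global suppression. Section III treats continuous and discontinuous routes from AD to OD. Section IV bounds the effect of noise, and Section V summarizes the results.

## II. Oscillation death in networks of counter-rotating oscillators

Consider $N\ge2$ oscillators with frequencies $\omega_j$, shears $\gamma_j$, and couplings $k_{jl}=k_{lj}\ge0$,

$$
\dot z_j=\big(1+i\omega_j-(1+i\gamma_j)|z_j|^2\big)z_j+\sum_l k_{jl}(z_l-z_j). \tag{1}
$$

We assume throughout that there is an involution $j\mapsto j'$ of the nodes with

$$
k_{j'l'}=k_{jl},\qquad \omega_{j'}=-\omega_j,\qquad \gamma_{j'}=-\gamma_j, \tag{2}
$$

and that $|\gamma_j|\le\sqrt3$. The Laplacian is $(Lz)_j=\sum_l k_{jl}(z_j-z_l)$, and its second smallest eigenvalue $\kappa$ is the algebraic connectivity. All-to-all coupling, $k_{jl}=K/N$, has $\kappa=K$. The pair of Ref. [2], with coupling $k$, is the case $N=2$, $\gamma_j=0$, $K=2k$.

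We write $[u]=N^{-1}\sum_j u_j$ and multiply vectors componentwise. The inner product is $\langle u,v\rangle=[\bar uv]$, and $e=(1,\dots,1)$. Equation (1) is denoted by $\dot z=f(z)$ and its flow by $\Phi_t$. Its linear part is

$$
A=G+i\,\mathrm{diag}(\omega_j),\qquad G=1-L .
$$

The field $f$ commutes with the rotations $z\mapsto e^{i\theta}z$ and with the PT operation $(Rz)_j=\bar z_{j'}$. In particular $iA$ anticommutes with $R$, which is the anti-PT symmetry. The symmetric states form an invariant real $N$-dimensional space

$$
V=\{z:Rz=z\},\qquad \mathbb C^N=V\oplus iV .
$$

The inner product is real on $V$ and on $iV$. We measure symmetry breaking by

$$
Q=\|z\|^4-|\langle Rz,z\rangle|^2 . \tag{3}
$$

By the Cauchy-Schwarz inequality, $Q\ge0$, with equality exactly when $z$ is a rotation of a state in $V$.

**Theorem 1.** *Let $\kappa>2$. Then:*

1. *Every solution satisfies $Q(t)\le Q(0)e^{-2(\kappa-2)t}$.*
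2. *The steady states are the origin and at most finitely many circles $\{e^{i\theta}x\}$ with $0\neq x\in V$.*
3. *Every solution converges to a single steady state.*
4. *If $\det(-A)<0$, the limit is nonzero for almost every initial state.*

*For every even $N$, statement 3 becomes false if the constant 2 is replaced by a smaller number.*

A nonzero steady state can be homogeneous only if $\omega_j=\gamma_j$ for all $j$, that is, if no oscillator rotates in isolation. Apart from this trivial case, the circles consist of OD states.

### A. Restoration of the symmetry

We use two inequalities. First, $\langle u,Gu\rangle\le(1-\kappa)\|u\|^2+\kappa|\langle e,u\rangle|^2$. Bessel's inequality then gives

$$
\langle u,Gu\rangle+\langle v,Gv\rangle\le2-\kappa\qquad\text{for orthonormal }u,v . \tag{4}
$$

Second, the cubic term is monotone, a fact familiar from the complex Ginzburg-Landau equation. In radial and tangential coordinates, the derivative of $(1+i\gamma)|z|^2z$ has the symmetric part

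$$
|z|^2\begin{pmatrix}3&\gamma\\ \gamma&1\end{pmatrix},
$$

which is positive semidefinite for $\gamma^2\le3$. Therefore

$$
\mathrm{Re}\langle z-w,f(z)-f(w)\rangle\le\langle z-w,G(z-w)\rangle,\qquad
\mathrm{Re}\langle u,Df(z)u\rangle\le\langle u,Gu\rangle . \tag{5}
$$

Let $z(t)$ be a solution and fix a time $t_0$. Choose a constant $\alpha$ so that $w=e^{i\alpha}Rz$ makes $\langle w,z\rangle$ real at $t_0$. Both $w$ and $-w$ are solutions, and $\|w\|=\|z\|$ at all times. Hence $u=z-w$ and $v=z+w$ are orthogonal at $t_0$, and at all times

$$
\tfrac14\|u\|^2\|v\|^2=Q+(\mathrm{Im}\langle w,z\rangle)^2 .
$$

The last term and its derivative vanish at $t_0$. Since $u$ and $v$ are both differences of solutions, Eqs. (5) and (4) give, at $t_0$,

$$
\dot Q\le\tfrac12\Big(\langle u,Gu\rangle\|v\|^2+\langle v,Gv\rangle\|u\|^2\Big)\le-2(\kappa-2)Q .
$$

This proves statement 1. For the pair, $Q=(|z_1|^2-|z_2|^2)^2/4$, so this extends the equalization of two amplitudes to networks.

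### B. Absence of persistent oscillations

The quantity $S=\|z\|^2$ obeys $\dot S\le2S-2[|z|^4]\le2S(1-S)$. Every solution therefore enters the ball $\mathcal B=\{S<2\}$, and the flow points inward on its boundary. The global attractor

$$
\mathcal A=\bigcap_{t\ge0}\Phi_t(\overline{\mathcal B})
$$

is compact, invariant in both time directions, and invariant under rotations. Applying statement 1 from arbitrarily early times shows that $Q=0$ on $\mathcal A$. Thus $\mathcal A$ consists of the rotations of $\mathcal A\cap V$.

Orthonormal vectors of the real space $V$ are also orthonormal in $\mathbb C^N$. By Eqs. (4) and (5), the two largest eigenvalues of the symmetric part of the Jacobian on $V$ have sum at most $2-\kappa$. Areas in $V$ thus shrink at least as fast as $e^{-(\kappa-2)t}$.

The Douady-Oesterlé theorem [15,13] states that a compact invariant set on which this sum is negative has Hausdorff dimension less than 2. Rotations add at most one dimension, so

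$$
\dim_H\mathcal A<3 . \tag{6}
$$

We now show that a point $z_*\in\mathcal A$ with $f(z_*)\ne0$ is not an $\omega$-limit point of any solution. After a rotation, $z_*\in V$. The nonzero vectors $f(z_*)\in V$ and $iz_*\in iV$ are then independent over $\mathbb R$.

The flow-box theorem, applied modulo rotations, gives coordinates $(\theta,\sigma,y)$ around the circle through $z_*$. Here $\theta$ is the rotation angle, $|\sigma|<2d$, and $y\in\mathbb R^{2N-2}$ with $|y|<2d$. The circle is $\sigma=0$, $y=0$, and

$$
\dot\sigma=1,\qquad\dot y=0 .
$$

By invariance, the part of $\mathcal A$ in this box is a product $S^1\times(-2d,2d)\times Y$. By Eq. (6), its image under the locally Lipschitz map $(\theta,\sigma,y)\mapsto(\theta,\sigma,|y|)$ has zero three-dimensional volume. Hence there is a radius $\rho\in(0,d)$ for which the compact wall

$$
W=\{|\sigma|\le d,\ |y|=\rho\}
$$

is disjoint from $\mathcal A$.

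Choose a smooth function $\chi\ge0$ supported in $(-d,d)$, with $\chi(0)>0$. Define a one-form $\beta$ to be $\chi(\sigma)\,d\sigma$ in the part of the box where $|y|<\rho$, and zero elsewhere. It is smooth and closed outside $W$.

For large $T$, the open set $\Phi_T(\mathcal B)$ misses $W$. It contains $\mathcal A$ and is diffeomorphic to a ball, so $\beta=dF$ there for a smooth function $F$. Every solution eventually stays in a compact subset of this set, and along it $\dot F=\beta(f)\ge0$. Consequently $F$ is constant on the $\omega$-limit set. That set is invariant, so $\dot F=0$ on it. Since $\dot F=\chi(0)>0$ at $z_*$, the point $z_*$ does not belong to it.

All $\omega$-limit points are therefore steady states.

### C. Convergence to a single steady state

At a steady state $x\in V$, the Jacobian $J=Df(x)$ commutes with $R$ and so preserves $V$ and $iV$. By Fan's inequality [16], the real parts of two eigenvalues of a matrix sum to no more than the two largest eigenvalues of its symmetric part. Equations (4) and (5) thus give

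$$
\mathrm{Re}\,\lambda_1+\mathrm{Re}\,\lambda_2\le2-\kappa<0 \tag{7}
$$

for any two eigenvalues of $J|_V$, or of $J|_{iV}$, counted with multiplicity. This has two consequences.

* $J|_V$ has at most one eigenvalue with nonnegative real part, and such an eigenvalue is real and simple.
* If $x\ne0$, then $J|_{iV}$ has the simple eigenvalue $0$ with eigenvector $ix$. Its other eigenvalues have real part at most $2-\kappa$.

Since $J|_V$ has rank at least $N-1$, the zeros of $f|_V$ near $x$ lie on an analytic arc, where they are the zeros of one analytic function. Either $x$ is isolated, or the nearby zeros fill the arc. The nonisolated zeros therefore form a compact one-dimensional manifold without boundary.

If this manifold were nonempty, it would contain a smooth closed curve $\Gamma$ of steady states. Take the cone joining $\Gamma$ to the origin. Its images under $\Phi_t$ stay in $\mathcal B\cap V$, keep the boundary $\Gamma$, and have areas tending to zero. By Stokes' theorem, every smooth one-form would have zero integral over $\Gamma$, which is impossible. So $V$ contains only finitely many steady states. Every steady state belongs to $\mathcal A$ and is a rotation of one of these, which proves statement 2.

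An $\omega$-limit set is connected, so each solution tends to the origin or to one circle. In the second case we must exclude an endless drift of the phase. The modulus of $C=\langle Rz,z\rangle$ tends to a positive number, so for large $t$ we can write

$$
C=|C|e^{2i\varphi},\qquad e^{-i\varphi}z=a+ib,\qquad a,b\in V,
$$

with $\varphi$ smooth. Then $S=\|a\|^2+\|b\|^2$ and $|C|=\|a\|^2-\|b\|^2$. It follows that $2\|b\|^2=Q/(S+|C|)$, which decays exponentially. From $\dot C=2\langle Rz,f(z)\rangle$ we get

$$
|C|\,\dot\varphi=\mathrm{Im}\langle a-ib,f(a+ib)\rangle .
$$

The right side is smooth and vanishes at $b=0$. Hence $\dot\varphi=O(\|b\|)$ is integrable, and $\varphi$ converges. Only two opposite points of the circle have the limiting value of $C$, and connectedness selects one. This proves statement 3.

The real operator $A|_V$ has the same characteristic polynomial as $A$. By Eq. (7), the origin is linearly stable when $\det(-A)>0$. When $\det(-A)=0$ or $\det(-A)<0$, one eigenvalue of $A$ is zero or positive, respectively, and the others have negative real parts. In the last case the stable manifold of the origin has real dimension $2N-2$, and hence measure zero. This proves statement 4.

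### D. Sharpness of the threshold

Take all-to-all coupling with $K>1$ and $\gamma_j=0$. A steady state satisfies

$$
(s_j-i\omega_j)z_j=K[z],\qquad s_j=K-1+|z_j|^2>0 . \tag{8}
$$

If $z\ne0$, then $[z]\ne0$. Solving for $z_j$, averaging, and taking the real part gives

$$
[X]=1,\qquad X_j=\frac{Ks_j}{s_j^2+\omega_j^2}. \tag{9}
$$

Let half of the frequencies be $\omega$ and half $-\omega$, with $1<K<2$ and $\omega>K/2$. Then $X_j\le K/(2\omega)<1$, so the origin is the only steady state. The eigenvalues of $A$ are $1-K/2\pm i\sqrt{\omega^2-K^2/4}$ and, if $N>2$, also $1-K\pm i\omega$. The origin is hyperbolic and unstable, so almost no solution converges. Since $\kappa=K$ can be arbitrarily close to 2, the proof of Theorem 1 is complete.

## III. Routes from amplitude death to oscillation death

For $\kappa>2$, Eq. (7) excludes Hopf bifurcations of steady states. It also confines the degenerate eigenvalue at any EP of $A$ to $\mathrm{Re}\,\lambda\le1-\kappa/2<0$, so AD never loses stability through such an eigenvalue. It remains to determine whether OD appears continuously. We take $\gamma_j=0$ in this section.

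### A. Continuous route to a unique OD

**Theorem 2.** *Suppose that the coupling is all-to-all with $K>2$, or that $\kappa\ge5$.*

* *If $\det(-A)\ge0$, every solution converges to the origin.*
* *If $\det(-A)<0$, there is exactly one circle of nonzero steady states. It is linearly stable apart from its neutral phase. Every solution outside the stable manifold of the origin converges to a point on it.*

For all-to-all coupling, $A$ is a rank-one perturbation of a diagonal matrix, and

$$
\det(-A)=\Big(1-\frac1N\sum_j\frac{K}{K-1-i\omega_j}\Big)\prod_j(K-1-i\omega_j).
$$

The product is positive by Eq. (2). Thus nonzero steady states exist, and attract almost every solution, exactly when

$$
\frac1N\sum_j\frac{K(K-1)}{(K-1)^2+\omega_j^2}>1 . \tag{10}
$$

The linear criterion of Refs. [6,7] is therefore a global one for every symmetric set of frequencies and every $K>2$. For the pair, Eq. (10) reduces to the condition $k>(1+\omega^2)/2$ of Ref. [2].

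The main step of the proof is to show that $J|_V$ has no eigenvalue $\lambda\ge0$ at any nonzero steady state $x\in V$. By Sec. II C, this makes the circle through $x$ linearly stable apart from its phase. We write $r_j=|x_j|$.

*All-to-all coupling.* The mean field $Z=[x]$ is real and nonzero. Equation (8) gives $x_j=KZv_j$, where $v_j=1/(s_j-i\omega_j)$. Hence

$$
X_j=K\,\mathrm{Re}\,v_j=\frac{r_j^2(K-1+r_j^2)}{KZ^2},
$$

which is an increasing function of $r_j$.

On $V$ we have $J\delta=J_0\delta+K[\delta]e$, where

$$
-(J_0\delta)_j=(s_j-i\omega_j)\delta_j+2x_j\,\mathrm{Re}(\bar x_j\delta_j).
$$

The symmetric part of $-J_0$ is positive definite, so $\det(-J_0|_V)>0$. The solution of $-J_0\delta=e$ is

$$
\delta_j=v_j-\frac{2r_j^2v_j^2}{1+2r_j^2\,\mathrm{Re}\,v_j},
$$

and $\det(-J|_V)=\det(-J_0|_V)(1-K[\delta])$. Using $\mathrm{Re}(v_j^2)=(2\,\mathrm{Re}\,v_j-1/s_j)\,\mathrm{Re}\,v_j$, we find

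$$
K\,\mathrm{Re}\,\delta_j=X_j+\eta_j\Big(\frac K{s_j}-2X_j\Big),\qquad \eta_j=\frac{2r_j^2X_j}{K+2r_j^2X_j}>0 .
$$

For $K>2$ we have $K/s_j<2$. Both $\eta_j$ and $X_j$ increase with $r_j$, so Chebyshev's sum inequality and Eq. (9) give $[\eta(1-X)]\le[\eta][1-X]=0$. Therefore

$$
K[\delta]<[X]+2[\eta(1-X)]\le1 ,
$$

and $\det(-J|_V)>0$. As $J|_V$ has at most one nonnegative eigenvalue, it has none.

*Arbitrary networks with $\kappa\ge5$.* We first bound the moments $m_p=[r^p]$. The steady-state equation implies the Kato-type inequality

$$
r_j(Lr)_j\le\mathrm{Re}\big(\bar x_j(Lx)_j\big)=r_j^2-r_j^4 . \tag{11}
$$

Averaging the equality gives $\langle x,Lx\rangle=m_2-m_4<m_2$. For $a,b\ge0$ and $p\geq1$, the Cauchy-Schwarz inequality applied to $\int_b^a t^{p-1}dt$ gives the Stroock-Varopoulos bound

$$
(a-b)(a^{2p-1}-b^{2p-1})\ge\frac{2p-1}{p^2}(a^p-b^p)^2 .
$$

Multiply Eq. (11) by $r_j^{2p-2}$, average, and apply this bound on every link. The definition of $\kappa$ then yields

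$$
\kappa\,\frac{2p-1}{p^2}\,(m_{2p}-m_p^2)\le m_{2p}.
$$

We use $p=2$ and $p=3$, together with $m_3^2\le m_2m_4$ and $m_2^2\le m_4$, to obtain

$$
m_4-m_2^2\le\frac34m_4,\qquad m_6\le\frac{25}{16}m_3^2\le\frac{25}{16}\frac{m_4^2}{m_2}. \tag{12}
$$

Suppose that $J\delta=\lambda\delta$ with $\lambda\ge0$ and $0\ne\delta\in V$. Write $\delta=cx+w$, where $c$ is real, $w\in V$, and $\langle x,w\rangle=0$. Define

$$
u=\mathrm{Re}(\bar xw),\qquad q=[r^2u],\qquad g=\langle Lx,w\rangle,\qquad \ell=\langle w,Lw\rangle .
$$

The operator $B=A-\mathrm{diag}(r_j^2)$ satisfies $Bx=0$, and hence $B^\dagger x=(B+B^\dagger)x=2(1-L-r^2)x$. The eigenvalue equation reads

$$
Bw-2(cr^2+u)x=\lambda(cx+w). \tag{13}
$$

Its inner product with $x$ is

$$
c\,(2m_4+\lambda m_2)=-2(g+2q).
$$

In particular, $w=0$ would force $c=0$. We may thus normalize $\|w\|=1$, and we have $|c|\le(|g|+2|q|)/m_4$. The inner product of Eq. (13) with $w$ is

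$$
1-\ell-[r^2|w|^2]-2cq-2[u^2]=\lambda .
$$

Since $r^2|w|^2\ge u^2$, it follows that

$$
\ell-1+3[u^2]\le\frac{2|g||q|+4q^2}{m_4}. \tag{14}
$$

Because $[u]=0$ and $\langle x,w\rangle=0$, Eq. (12) bounds $q$ in two ways:

$$
q^2\le(m_4-m_2^2)[u^2]\le\frac34m_4[u^2],
$$

$$
q^2\le\Big\|\Big(r^2-\frac{m_4}{m_2}\Big)x\Big\|^2=m_6-\frac{m_4^2}{m_2}\le\frac9{16}\frac{m_4^2}{m_2}.
$$

Also $g^2\le\ell\,\langle x,Lx\rangle\le\ell m_2$. Use the first bound on $q$ for the term $4q^2$ in Eq. (14), and the second for the term $2|g||q|$. This gives $\ell-1\le\frac32\sqrt\ell$, so $\ell\le4$. But Eq. (4), applied to $x/\|x\|$ and $w$, gives

$$
\ell\ge\kappa-\frac{\langle x,Lx\rangle}{m_2}>\kappa-1\ge4 ,
$$

a contradiction.

*From local to global stability.* Under either hypothesis, every circle now has an open basin of attraction. If $\det(-A)>0$, so does the origin. By Theorem 1 these disjoint basins cover the connected space $\mathbb C^N$, so there is no circle.

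If $\det(-A)=0$, suppose that a nonzero steady state exists. It is nondegenerate in $V$, so it persists when $f(z)$ is replaced by $f(z)-\varepsilon z$ with small $\varepsilon>0$. Rescaling $z$ and $t$ turns this system into Eq. (1), with all $k_{jl}$ and $\omega_j$ divided by $1-\varepsilon$. The hypothesis of the theorem still holds and the origin is now linearly stable, which contradicts the previous case.

If $\det(-A)<0$, Theorem 1 provides at least one circle. Suppose that there are two, and fix a point in the basin of the first. The lines joining it to the stable manifold of the origin form a smooth image of a $(2N-1)$-dimensional manifold, which has measure zero. Some segment from this point to the second basin therefore avoids that stable manifold. The segment is covered by disjoint open basins and meets two of them, which is impossible. This proves Theorem 2.

The transition is continuous. Steady states are uniformly bounded, and as the parameters approach $\det(-A)=0$ within this class, every limit of steady states is a steady state and hence zero.

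### B. Discontinuous route with coexisting AD and OD

Theorem 2 does not extend to all networks with $\kappa>2$. Consider the ring with nodes $1,2,2',1'$ and

$$
k_{12}=k_{1'2'}=3,\quad k_{11'}=\frac{113}{40},\quad k_{22'}=\frac{13}{72},\quad\omega_1=\frac32,\quad\omega_2=\frac56 .
$$

On vectors that are even under $j\mapsto j'$, the eigenvalues of $L$ are $0$ and $6$. On odd vectors,

$$
L-2=\begin{pmatrix}133/20&-3\\-3&49/36\end{pmatrix}.
$$

This matrix has positive trace and determinant $37/720$, so $\kappa>2$.

Direct substitution gives $Av=0$ for the vector $v\in V$ with $v_1=1+2i/3$ and $v_2=1+6i/5$. The zero eigenvalue is simple by Eq. (7). Since $A^T=A$, its left null functional is $\delta\mapsto[v\delta]$. For the field $f(z)-\varepsilon z$, the center-manifold equation [17] for $z=\xi v+\cdots$ in $V$ is

$$
\dot\xi=-\varepsilon\xi-\frac{[|v|^2v^2]}{[v^2]}\,\xi^3+\text{higher-order terms},
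$$

where

$$
[v^2]=\frac{13}{225}>0,\qquad[|v|^2v^2]=1-\frac12\Big(\frac{16}{81}+\frac{1296}{625}\Big)<0 .
$$

The pitchfork is subcritical. For small $\varepsilon>0$, the stable origin coexists with two saddles in $V$. After the rescaling used above, this system is again Eq. (1) with $\kappa>2$.

A stable OD is present as well. The field $-f(z)+\varepsilon z$ points outward on the boundary of $\mathcal B\cap V$, so the indices of its finitely many zeros sum to $1$. The origin and the two saddles contribute $1-1-1$, so another zero has positive index. Each zero has at most one direction that is not linearly stable. Its index is therefore positive only if it is asymptotically stable in $V$, by the one-dimensional center-manifold reduction in the degenerate case.

The directions in $iV$ other than the phase decay by Eq. (7). The circle through this zero is thus an attractor coexisting with AD.

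## IV. Noise effect on the neutral phase

Reference [2] observed numerically that noise makes the neutral phase perform a random walk. We bound its rate for every network of Theorem 1, with shear allowed, in the dynamics linearized about a nonzero steady state $x\in V$:

$$
d\delta=J\delta\,dt+h\,dW .
$$

The real and imaginary parts of the $W_j$ are independent standard Wiener processes.

Let $\psi\in iV$ be the null vector of the adjoint of $J|_{iV}$, normalized by $\langle\psi,ix\rangle=1$. The phase displacement $\Theta=\mathrm{Re}\langle\psi,\delta\rangle$ obeys $d\Theta=h\,\mathrm{Re}\langle\psi,dW\rangle$. It is a Brownian motion with

$$
\mathrm{Var}\big(\Theta(t)-\Theta(0)\big)=\mathcal P\,\frac{h^2t}{\sum_j|x_j|^2},\qquad\mathcal P=\|\psi\|^2\|x\|^2 .
$$

The number $\mathcal P$ is an excess-noise factor of Petermann's type [18].

**Theorem 3.** *For $\kappa>2$, every nonzero steady state satisfies*

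$$
1\le\mathcal P\le\Big(\frac{\kappa}{\kappa-2}\Big)^2 . \tag{15}
$$

*Both bounds are optimal for each $\kappa>2$.*

To prove this, let $n_1=ix/\|x\|$ and $n_2=\psi/\|\psi\|$. Then $\mu=\langle n_1,n_2\rangle=\mathcal P^{-1/2}$ lies in $(0,1]$, which is the lower bound. For the upper bound we may assume $\mu<1$. Since $n_1$ and $n_2$ are right and left null vectors, for real $a,b$ we have

$$
\langle an_1+bn_2,J(an_1+bn_2)\rangle=ab\,\tau,\qquad\tau=\langle n_1,Jn_2\rangle .
$$

The extreme values of this form on unit vectors of the plane are

$$
\frac{\tau}{2(1+\mu)}\qquad\text{and}\qquad-\frac{\tau}{2(1-\mu)} .
$$

By Eq. (5), the larger is at most $1$. The plane contains a unit vector orthogonal to $e$, because $\langle e,\cdot\rangle$ is purely imaginary on $iV$. The smaller value is therefore at most $1-\kappa$. Their sum is negative, so $\tau>0$, and

$$
2(\kappa-1)(1-\mu)\le\tau\le2(1+\mu).
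$$

Hence $\mu\ge(\kappa-2)/\kappa$, which proves Eq. (15).

For optimality, take the isochronous pair with $k=\kappa/2$. As $\omega\to0$, the Jacobian becomes symmetric and $\mathcal P\to1$. As $\omega^2$ increases to $2k-1$, we have $x\to0$ and $J\to A$. Up to a common sign, the null vectors tend to $iv$ and $i\bar v$, where $v=(e^{i\Delta/2},e^{-i\Delta/2})$ and $\cos\Delta=(k-1)/k$. Thus $\mu\to[v^2]=\cos\Delta=(\kappa-2)/\kappa$.

## V. Summary

In an anti-PT-symmetric network of Stuart-Landau oscillators with $\kappa>2$ and $|\gamma_j|\le\sqrt3$, every solution recovers the symmetry exponentially fast, up to a common phase, and comes to rest. The threshold is sharp and independent of the size, topology, and frequencies. Without shear, the transition from AD to OD is continuous and globally decided by $\det(-A)$ for all-to-all coupling with $K>2$ and for all networks with $\kappa\ge5$. Other networks with $\kappa>2$ can be bistable. The same threshold appears in the optimal bound on the excess phase noise.

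We have not treated the borderline value $\kappa=2$. Nor do we claim that the constant 5 is optimal. The example of Sec. III B shows only that the best constant for general networks in Theorem 2 is strictly greater than 2.
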